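\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prb}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\be}{\mathbf e}

\title{Hamilton cycles in line-of-sight networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, with high probability, a line-of-sight network built by
adding random nodes one at a time is Hamiltonian at every moment when its
minimum degree is at least two, and $k$-connected at every moment when
its minimum degree is at least $k$. This holds in every dimension
$d\ge2$, fixed or growing, and for every range above a constant. In
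particular, it holds for random induced subgraphs of Hamming graphs over
a large alphabet.

We also find the sharp threshold for the $2$-core to be Hamiltonian.
\end{abstract}

\section{Introduction}

This paper concerns the line-of-sight model, a random geometric graph
proposed by Frieze, Kleinberg, Ravi and Debany~\cite{FKRD} to describe
wireless networks in a city. Let $d\ge2$ and $1\le\omega\le n/2$ be
integers, and call the elements of the torus $\Z_n^d$ \emph{sites}. Let
$\Gamma$ be the graph in which two sites are adjacent if they differ in
exactly one coordinate, and their cyclic distance in that coordinate is
at most the \emph{range} $\omega$. The network $G(p)$ is the subgraph of
$\Gamma$ induced by a random set containing each site independently with
probability $p$. Thus a node sees along the streets, but not round
corners. Each site has $\Delta=\min(2\omega,n-1)$ neighbors in each of
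the $d$ directions. When $\omega=\lfloor n/2\rfloor$, the graph $\Gamma$
is the Hamming graph $K_n^d$.

All of $n$, $d$ and $\omega$ may vary. An event holds \emph{with high
probability} (whp) if its probability tends to one as $n^d\to\infty$.

The connectivity of this model has been studied in fixed dimension. For
$d=2$, Frieze, Kleinberg, Ravi and Debany found the threshold for
$k$-connectivity, assuming that $\omega$ grows faster than $\log n$ and
is at most $n^\delta$ for a certain $\delta=\delta(k)<1$. Their theorem
leaves open the shorter and longer ranges. Devroye and
Farczadi~\cite{DF} obtained an asymptotically tight threshold for
connectivity in higher dimensions, where they also allow more general
notions of visibility. Sivakoff~\cite{Siv} found the connectivity
threshold for Hamming graphs, and showed that isolated vertices are the
obstruction. The threshold for a giant component was determined by
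Bollob\'as, Janson and Riordan~\cite{BJR}.

The next question is when the network has a Hamilton cycle, that is, when
its nodes can be arranged in a single ring. Minimum degree two is
necessary. It is whp sufficient in the Erd\H os--R\'enyi
process~\cite{AKS,Bol}, in the Gilbert model~\cite{BBKMW,MPW}, and in the
random edge process on the hypercube~\cite{CEGKO}. To our knowledge the
threshold for line-of-sight networks has remained open, even for $d=2$.
There are two difficulties in adapting the known proofs. Once the nodes
are placed there are no random edges left to expose. Moreover, unlike in
the Gilbert model, nodes that are close together are usually not
adjacent.

We answer the question for the whole evolution of the network. Give the
sites independent exponential arrival times of mean $\Delta$, let
$V_\lambda$ be the set of sites that have arrived by time $\lambda$, and
put $G_\lambda=\Gamma[V_\lambda]$. The sites arrive in a uniformly random
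order, and $G_\lambda$ is distributed as $G(p)$ with
$p=1-e^{-\lambda/\Delta}$. A new node can lower the minimum degree, so
the properties we study may appear and disappear several times.

\begin{theorem}\label{t:ham}
There is an absolute constant $\omega_0$ such that, if $d\ge2$ and
$\omega\ge\omega_0$, then whp every nonempty graph $G_\lambda$ of minimum
degree at least two has a Hamilton cycle.
\end{theorem}

The same proof settles $k$-connectivity for all ranges above a constant.
As usual, a $k$-connected graph must have more than $k$ vertices.

\begin{theorem}\label{t:conn}
For each $k\ge1$ there is an $\omega_0(k)$ such that, if $d\ge2$ and
$\omega\ge\omega_0(k)$, then whp every nonempty graph $G_\lambda$ of
minimum degree at least $k$ is $k$-connected.
\end{theorem}

We also obtain the limiting probabilities. Let
$\mu_k=n^dp\,\Prb(\mathrm{Bin}(d\Delta,p)<k)$ be the expected number of
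vertices of degree less than $k$ in $G(p)$.

\begin{theorem}\label{t:law}
Fix $k\ge1$. If $\omega$ is at least a constant depending on $k$, and
$n^dp\to\infty$, then
\begin{align*}
\Prb(G(p)\text{ is Hamiltonian})&=e^{-\mu_2}+o(1),\\
\Prb(G(p)\text{ is $k$-connected})&=e^{-\mu_k}+o(1).
\end{align*}
\end{theorem}

For example, let $d=2$ and $\omega\sim n^\delta$ with $0<\delta<1$. If
$4\omega p=(2-\delta)\log n+2\log\log n+c$, then the probability of a
Hamilton cycle tends to $\exp(-(2-\delta)^2e^{-c}/4)$.

\subsection*{Hamming graphs}

A Hamilton cycle in an induced subgraph of $K_n^d$ is a cyclic Gray code:
a listing of a set of words in which consecutive words differ in one
letter. For fixed $d$ and $dnp=(d-1)\log n+2\log\log n+c$,
Theorem~\ref{t:law} says that a random set of words has such a listing
with probability tending to $\exp(-(d-1)^2e^{-c}/d)$. The theorems apply
equally when the alphabet is large but fixed and $d\to\infty$. There they
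give a counterpart, for random vertex sets, of the theorem on the
hypercube in~\cite{CEGKO}.

\subsection*{The 2-core}

The cycle is present well before the last vertex of degree one
disappears. Put
\[
\Lambda=\log(n^d/\Delta),\qquad\text{so that}\qquad
(d-1)\log n\le\Lambda\le d\log n.
\]
The vertices of degree less than two disappear at about time $\Lambda/d$.

\begin{theorem}\label{t:core}
Let $0<\eps\le1/5$, and let $\omega$ be at least a constant depending on
$\eps$. Then whp, for every $\lambda\ge(1+\eps)\Lambda/(2d-1)$, the
vertices of degree at least two in $G_\lambda$ are the vertices of a
cycle. If $\lambda=(1-\eps)\Lambda/(2d-1)$, then whp the $2$-core of
$G_\lambda$ is not Hamiltonian.
\end{theorem}

For Hamming graphs of fixed dimension, Sivakoff~\cite{Siv} proved that
beyond this same time all nonisolated vertices lie in one component.

\section{Constructing the cycle}\label{s:main}

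Fix $k\ge1$ and $0<\eps\le1/5$. Throughout, we assume that $\omega$, and
hence $n$, is larger than a suitable constant depending only on $k$ and
$\eps$. Note that $\omega\le\Delta\le2\omega$. Let
\[
\lambda_*=\frac{(1+\eps)\Lambda}{2d-1},\qquad\text{so that}\qquad
\tfrac13\log n\le\lambda_*\le\log n
\quad\text{and}\quad d\lambda_*\le\tfrac45\Lambda .
\]
The following proposition contains the main part of all four theorems.

\begin{proposition}\label{p:main}
Whp the following hold for every $\lambda\ge\lambda_*$.
\begin{enumerate}
\item[(i)] The vertices of degree at least two in $G_\lambda$ are the
vertices of a cycle.
\item[(ii)] If $G_\lambda$ has minimum degree at least $k$, then it is
$k$-connected.
\end{enumerate}
\end{proposition}

The proof has five stages. In the first two we find a large ``sea'' that
stays connected when a few points are deleted from every segment of every
street. In the third we show that vertices of small degree are far apart.
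In the fourth we group most vertices into cliques and choose disjoint
connections between the cliques, and in the fifth we follow an Euler
circuit. The device of covering the awkward vertices by paths that end in
cliques, and then visiting the cliques along a closed walk, is used for
the Gilbert model in~\cite{BBKMW,DMP}; the term ``sea'' is
from~\cite{BBKMW}.

We shall use the fact that the union of independent copies of $V_a$ and
$V_b$ is distributed as $V_{a+b}$. We also need a standard thinning
inequality, which goes back to Aizenman, Chayes, Chayes, Fr\"ohlich and
Russo~\cite{ACCFR}.

\begin{lemma}\label{l:thin}
Let $0<\eta<1$, $0<\lambda<\infty$ and $\lambda\le\lambda'\le\infty$. Let
$\mathcal P$ be a family of pairs $(U,W)$ of sets of sites that is closed
under enlarging $U$. The probability that
$(V_\lambda\setminus X,V_{\lambda'})\notin\mathcal P$ for some $X$ with
$|X|\le j$ is at most
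\[
(e^{\lambda/\Delta}/\eta)^j\,
\Prb\bigl((V_{(1-\eta)\lambda},V_{\lambda'})\notin\mathcal P\bigr).
\]
\end{lemma}

\begin{proof}
Put $a=\lambda/\Delta$. Given $V_\lambda$ and $V_{\lambda'}$, each point
of $V_\lambda$ arrived after time $(1-\eta)\lambda$ independently with
probability
\[
e^{-(1-\eta)a}\,\frac{1-e^{-\eta a}}{1-e^{-a}}\ge\eta e^{-a}.
\]
If a set $X$ as in the statement exists, fix one. With conditional
probability at least $(\eta e^{-a})^j$ it is disjoint from
$V_{(1-\eta)\lambda}$, and then
$(V_{(1-\eta)\lambda},V_{\lambda'})\notin\mathcal P$.
\end{proof}

Applying this to the property of meeting a fixed set $A$ gives
\begin{equation}\label{e:tail}
\Prb(|A\cap V_\lambda|\le j)\le
(e^{\lambda/\Delta}/\eta)^j\,e^{-(1-\eta)|A|\lambda/\Delta}.
\end{equation}
In particular, taking $\eta=1/2$, for large $\omega$ and $\ell$ we have
\begin{equation}\label{e:thirty}
\Prb(|A\cap V_\ell|\le30)\le e^{-\ell/10}
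\qquad\text{whenever }|A|\ge\omega/2.
\end{equation}

\subsection*{Stage 1: Sticks and plates}

Let $\be_1,\dots,\be_d$ be the unit vectors. A \emph{stick} is a set of
$\omega$ consecutive sites on a line parallel to an axis. Every stick is
a clique of $\Gamma$, and the neighborhood $N(x)$ of a site $x$ is a
union of $2d$ sticks. A set of sites is \emph{thin} if it has at most
$30$ elements in each stick. A site has at most $60d$ neighbors in a thin
set.

Let $U$ be a set of sites. Two sticks $\sigma,\tau$, possibly equal, are
\emph{$U$-tied} if, for every thin set $Z$, there is a path in
$\Gamma[U\setminus Z]$ from $\sigma$ to $\tau$. The path may be a single
vertex. This relation is symmetric and is preserved by enlarging $U$. It
is transitive because sticks are cliques. A stick that is $U$-tied to any
stick contains at least $31$ points of $U$. In the other direction:
\begin{quote}
$(*)$ If $\sigma$ contains $31$ points of $U$, each lying in a stick that
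is $U$-tied to $\tau$, then $\sigma$ is $U$-tied to $\tau$.
\end{quote}
Indeed, no thin set contains all $31$ points.

A \emph{plate} is a square $\{x+a\be_i+b\be_j:0\le a,b<\omega\}$, where
$i\ne j$. Its sticks are its $\omega$ rows and $\omega$ columns. A plate
$P$ is \emph{full} for $U$ if some family of pairwise $(U\cap P)$-tied
sticks includes at least $3\omega/4$ of its rows and $3\omega/4$ of its
columns. The sticks of $P$ that are $(U\cap P)$-tied to these are its
\emph{main} sticks. They do not depend on the choice of family, since any
two such families intersect.

\begin{lemma}\label{l:plate}
Let $\omega$ and $\ell$ be sufficiently large, let $P$ be a plate, and
let $\sigma$ be one of its sticks. With probability at least
$1-e^{-\omega\ell/10^5}$ the plate $P$ is full for $V_\ell$. With
probability at least $1-e^{-\ell/30}$ it is full and $\sigma$ is a main
stick.
\end{lemma}

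\begin{proof}
Let $F$ be the bipartite graph whose vertices are the rows and columns of
$P$, and whose edges are the points of $V_\ell\cap P$. Put
$s=\lceil\omega/100\rceil$. By~\eqref{e:tail} with $\eta=1/2$, the
probability that some $s$ rows and $s$ columns span at most $30\omega$
edges is at most
\[
4^\omega(2e^{\ell/\Delta})^{30\omega}e^{-s^2\ell/(2\Delta)}
\le\exp\Bigl(23\omega+30\ell-\frac{\omega\ell}{40000}\Bigr)
\le e^{-\omega\ell/10^5}.
\]
Suppose that there are no such rows and columns. We show that $P$ is
full.

Let $B$ be a largest set of at most $\omega/2$ vertices of $F$ such that
at most $30|B|$ edges leave $B$; the empty set is allowed. If $|B|\ge2s$,
then $B$ contains $s$ sticks of one kind and omits $s$ of the other, so
more than $30\omega$ edges leave it. Hence $|B|<2s\le\omega/4$.

Let $Z$ be thin, and obtain $F'$ from $F$ by deleting the vertices in $B$
and the edges in $Z$. If $A$ is a component of $F'$, then at most
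$30|A\cup B|$ edges of $F$ leave $A\cup B$. The choice of $B$ therefore
gives $|A|>\omega/2-2s\ge2s$. So $A$ contains $s$ sticks of one kind, say
rows. As $Z$ contains at most $30\omega$ edges of $F$, fewer than $s$
columns of $F'$ lie outside $A$. Thus $A$ contains at least
$\omega-3s\ge s$ columns, and in the same way fewer than $s$ rows of $F'$
lie outside $A$. Too few vertices remain for a second component, so $F'$
is connected. Edges of $F'$ with a common end are adjacent in $\Gamma$.
Hence the sticks outside $B$ are pairwise $(V_\ell\cap P)$-tied, and $P$
is full.

For the second assertion, write $V_\ell$ as the union of two independent
copies of $V_{\ell/2}$. If $P$ is full for the first copy, then at least
$3\omega/4$ sites of $\sigma$ lie on main sticks. By~\eqref{e:thirty},
the second copy contains $31$ of these sites except with probability
$e^{-\ell/20}$, and then $\sigma$ is main by $(*)$. The total probability
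of failure is at most
$e^{-\omega\ell/(2\cdot10^5)}+e^{-\ell/20}\le e^{-\ell/30}$.
\end{proof}

\subsection*{Stage 2: The sea}

We prove Proposition~\ref{p:main} separately on the two intervals
\[
[\lambda_*,\,160\log n]\qquad\text{and}\qquad[160\log n,\,\infty].
\]
Let $[\lambda_1,\lambda_2]$ be either of them, and put
$V=V_{\lambda_1}$ and $W=V_{\lambda_2}$. We shall show that whp (i) and
(ii) hold for $\Gamma[S]$ whenever $V\subseteq S\subseteq W$.

Let $p_2=1-e^{-\lambda_2/\Delta}$ and $L=\Delta p_2$. Then
$L\le160\log n$ for the first interval and $L\le n$ for the second. With
$\ell=\lambda_1/4$, in both cases
\begin{equation}\label{e:L}
\ell\ge\tfrac1{12}\log n\qquad\text{and}\qquad eL\le e^{\ell/20}.
\end{equation}

In this stage ``full'' and ``main'' refer to $U=V_\ell$. For a site $x$
let
\[
P(x)=\{x+a\be_1+b\be_2:0\le a,b<\omega\},
\]
and call $x$ \emph{full} if $P(x)$ is full. Two sites $x,y$ are
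\emph{linked} if both are full and the main sticks of $P(x)$ are $U$-tied
to those of $P(y)$. This is an equivalence relation on the full sites.
Put $\gamma=10^{-7}$.

\begin{lemma}\label{l:step}
For each site $x$ and direction $i$ there is an event $E(x,i)$,
determined by the restriction of $U$ to $P(x)+\{0,\dots,\omega\}\be_i$,
which implies that $x$ and $x+\be_i$ are linked and which fails with
probability at most $n^{-\gamma\omega}$. If $i\ge3$, the same bound holds
conditionally on any value of $U\cap P(x)$ for which $x$ is full.
\end{lemma}

\begin{proof}
For $i\le2$, let $E(x,i)$ be the event that $x$ and $x+\be_i$ are full.
Their plates share $\omega-1$ parallel sticks, and one of these is then
main in both.

Now let $i\ge3$, and condition on $U\cap P(x)$, with $x$ full. For each
main stick $\rho$ of $P(x)$ in direction $1$, choose $31$ points of
$U\cap\rho$. The plates $T_\rho=\rho+\{1,\dots,\omega\}\be_i$ are
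disjoint from each other and from $P(x)$. Say that $\rho$ \emph{succeeds}
if $T_\rho$ is full and its main sticks include $\rho+\be_i$ and the
sticks $y+\{1,\dots,\omega\}\be_i$ for all $31$ chosen points $y$. In
that case $\rho$ is $U$-tied to $\rho+\be_i$, since any thin set misses
some chosen $y$, and $y$ is adjacent to every site of
$y+\{1,\dots,\omega\}\be_i$. By Lemma~\ref{l:plate}, the sticks $\rho$
fail independently, each with probability at most $32e^{-\ell/30}$.

Let $E(x,i)$ be the event that $x$ and $x+\be_i$ are full and fewer than
$\omega/4$ of the sticks $\rho$ fail. Then more than $\omega/2$ succeed,
and for one of these $\rho+\be_i$ is main in $P(x+\be_i)$. So the two
sites are linked. The conditional probability that $E(x,i)$ fails is at
most
\[
2^\omega(32e^{-\ell/30})^{\omega/4}+e^{-\omega\ell/10^5}
\le2e^{-\omega\ell/10^5}.
\]
Thus, for every $i$, the unconditional probability of failure is at most
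$3e^{-\omega\ell/10^5}$. By~\eqref{e:L} this is at most
$n^{-\gamma\omega}$.
\end{proof}

In low dimension all these events hold at once. In high dimension some
may fail, but there are many directions in which to go round a failure.

\begin{lemma}\label{l:link}
With probability at least $1-n^{-5d}$ there is a full site, all full
sites are linked, and no site has more than $5\cdot10^8d$ neighbors that
are not full.
\end{lemma}

\begin{proof}
If $d\le\gamma\omega/10$, then all the events $E(x,i)$ hold except with
probability $dn^d\cdot n^{-10d}$. In that case all sites are full and
linked.

Suppose that $d>\gamma\omega/10$; in particular $d$ is large. A site $x$
has at most $4\omega\le4\cdot10^8d$ neighbors in directions $1$ and $2$.
Its other neighbors $y$ have disjoint plates $P(y)$, so the probability
that $d$ of them are not full is at most
\[
\binom{d\Delta}{d}n^{-\gamma\omega d}
\le(en^{1-\gamma\omega})^d\le n^{-10d}.
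\]
Similarly, the probability that none of $x+\be_3,\dots,x+\be_d$ is full
is at most $n^{-\gamma\omega(d-2)}\le n^{-10d}$.

Next let $x$ and $y$ be joined by a lattice path of at most three unit
steps. Condition on $U\cap(P(x)\cup P(y))$, with $x$ and $y$ full. Call a
direction $i\ge3$ \emph{free} if the path does not use it. For each free
$i$, let $F_i$ be the intersection of $E(x,i)$, $E(y,i)$ and the events
of Lemma~\ref{l:step} belonging to the steps of the path translated by
$\be_i$. If $F_i$ holds, then $x$ and $y$ are linked.

Given the conditioning, $F_i$ depends only on sites that differ from $x$
in coordinate $i$ and agree with $x$ in all other free coordinates. These
sets of sites are disjoint from each other and from $P(x)\cup P(y)$. So
the $F_i$ are conditionally independent, and each fails with probability
at most $5n^{-\gamma\omega}$. Hence $x$ and $y$ are full but not linked
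with probability at most $(5n^{-\gamma\omega})^{d-5}\le n^{-10d}$.

There are at most $2n^d+n^{2d}$ bad events above, so with probability at
least $1-n^{-5d}$ none occurs. Now take any lattice path between two full
sites, and replace each interior site by a full site one unit step away.
Consecutive sites of the new sequence are within three unit steps, and so
are linked.
\end{proof}

We say that a set $Q$ \emph{supports} $W$ if there is a nonempty family
of pairwise $Q$-tied sticks, called a \emph{sea}, such that every site
has at most $10^9d$ neighbors in $W$ that lie in no stick of the sea.
This property is preserved by enlarging $Q$. Put $\kappa=(50+k)d$.

\begin{lemma}\label{l:sea}
Whp $V\setminus X$ supports $W$ for every set $X$ with $|X|\le\kappa$.
\end{lemma}

\begin{proof}
We first show that $V_{2\ell}$ supports $W$ with probability at least
$1-n^{-3d}$. Write $V_{2\ell}=U\cup U'$ and $W=U\cup U'\cup U''$, where
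the three sets are independent and $U'$ is a copy of $V_\ell$.

Fix a site $x$. For $y\in N(x)$, let $\sigma_y$ be the stick of $P(y)$
through $y$ in direction $2$ if $y-x$ is a multiple of $\be_1$, and in
direction $1$ otherwise. This divides $N(x)$ into two classes. The sticks
$\sigma_y$ in one class are disjoint, and $\sigma_y\setminus\{y\}$ misses
$N(x)$. If $y$ is full, then at least $\omega/2$ sites of
$\sigma_y\setminus\{y\}$ lie on main sticks of $P(y)$. Call $y$
\emph{stranded} if it is full, it belongs to $W$, and at most $30$ of
these sites belong to $U'$.

Condition on $U$ and $W\cap N(x)$, and apply~\eqref{e:thirty} to $U'$. It
follows that $j$ given members of one class are all stranded with
probability at most $(p_2e^{-\ell/10})^j$. Take $j=1200d$.
By~\eqref{e:L}, the probability that a class has $j$ stranded members is
at most
\[
\binom{d\Delta}{j}(p_2e^{-\ell/10})^j
\le(eLe^{-\ell/10})^j\le e^{-j\ell/20}\le n^{-5d}.
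\]
So, with probability at least $1-n^{-3d}$, this happens for no $x$ and
the conclusion of Lemma~\ref{l:link} holds. Take as the sea all sticks
that are $V_{2\ell}$-tied to the main sticks of the full plates $P(z)$.
If $y\in W\cap N(x)$ is full and not stranded, then $\sigma_y$ is in the
sea by $(*)$. This leaves at most $(5\cdot10^8+2400)d$ members of
$W\cap N(x)$, as required.

Finally, apply Lemma~\ref{l:thin} with $\eta=1/2$. The probability that
the lemma fails is at most
\[
(2e^{\lambda_1/\Delta})^\kappa n^{-3d}
\le(2n^{160/\omega})^{(50+k)d}n^{-3d}\le n^{-2d}.\qedhere
\]
\end{proof}

\subsection*{Stage 3: The light vertices}

Let $K=2\cdot10^9+k$. A point of $W$ is \emph{light} if it has fewer than
$Kd$ neighbors in $V$, and \emph{heavy} otherwise. The next lemma is the
only place in this section where the precise value of $\lambda_*$
matters.

\begin{lemma}\label{l:light}
Whp no two light points are within distance three in $\Gamma[W]$.
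\end{lemma}

\begin{proof}
The expected number of paths with one, two or three edges in $\Gamma[W]$
is at most $3n^dp_2(dL)^3=3e^\Lambda d^3L^4$. Two sites on a common
axis-parallel line have at most $\Delta$ common neighbors, and any other
two sites have at most two. So at least $(2d-1)\Delta-4$ sites off such a
path are adjacent to one of its ends. If both ends are light, at most
$2Kd$ of these sites are in $V$. By~\eqref{e:tail} with $\eta=\eps/10$,
this has probability at most
\[
\exp\bigl(-(2d-1)\lambda_1+3\eta d\lambda_1\bigr),
\]
since $\Delta$ and $\lambda_1$ are large in terms of $K$ and $\eta$.

For the first interval we have $dL\le320\Lambda$ and
$d\lambda_1\le\Lambda$. The expected number of paths with light ends is
then at most $3(320\Lambda)^4e^{-\eps\Lambda/2}=o(1)$. For the second
interval it is at most $3d^3n^{d+4}n^{-160d}=o(1)$.
\end{proof}

From now on we assume the conclusions of Lemmas~\ref{l:sea}
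and~\ref{l:light}, and fix $S$ with $V\subseteq S\subseteq W$. No more
randomness will be used. Note that $V$ contains heavy points: a stick of
a sea has at least $31$ points of $V$, and at most one of them is light.

\begin{corollary}\label{c:robust}
If $Z$ is thin and $|X|\le\kappa$, then all heavy points of
$S\setminus(Z\cup X)$ lie in one component of
$\Gamma[S\setminus(Z\cup X)]$.
\end{corollary}

\begin{proof}
Take a sea for $V\setminus X$. Since $Kd>10^9d+60d+\kappa$, every heavy
point has a neighbor in $V\setminus(Z\cup X)$ that lies in a stick of the
sea. Any two such sticks are joined by a path in $V\setminus(Z\cup X)$,
and sticks are cliques.
\end{proof}

This proves part (ii) of Proposition~\ref{p:main}. Suppose that
$\Gamma[S]$ has minimum degree at least $k$ and that $|X|<k$. The heavy
points of $S\setminus X$ lie in one component of $\Gamma[S\setminus X]$.
Each light point has a neighbor in $S\setminus X$, and that neighbor is
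heavy.

\subsection*{Stage 4: Choosing the connections}

We need to make many choices that use distinct vertices. The tool is the
following weak form of a theorem of Aharoni and Berger~\cite{AB}. We give
a direct proof by Haxell's alternating argument~\cite{Hax}, which has
also been adapted to matroids by Davies, Rothvoss and Zhang~\cite{DRZ}.
Kabela and Kaiser~\cite{KK} used a related Hall-type theorem to find
Hamilton cycles in chordal graphs.

\begin{lemma}\label{l:matroid}
Let each element of a finite matroid of rank $r$ occupy one or two
vertices. Suppose that, whenever $T$ is a set of elements of rank $r-t$
with $t\ge1$ and $X$ is a set of at most $4t$ vertices, some element
outside the span of $T$ occupies no vertex of $X$. Then there is a basis
in which no two elements occupy the same vertex.
\end{lemma}

\begin{proof}
Say that two elements \emph{meet} if they occupy a common vertex. A
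\emph{packing} is an independent set no two of whose elements meet.
Suppose that the largest packing has size $q<r$.

Consider a packing $I$ of size $q$ and elements $f_1,\dots,f_m$, where
$m\ge0$. Let $B_j$ be the set of elements of $I$ that meet $f_j$, and
write $B_{<j}=B_1\cup\dots\cup B_{j-1}$. We call $(I;f_1,\dots,f_m)$ a
\emph{chain} if, for each $j$,
\begin{enumerate}
\item $f_j$ is not in the span of $I\setminus B_{<j}$;
\item $f_j$ meets none of $f_1,\dots,f_{j-1}$ and no element of $B_{<j}$;
\item $B_j\ne\emptyset$ if $j<m$.
\end{enumerate}
The sets $B_j$ are disjoint, so there are finitely many chains. Choose
one for which $(|B_1|,\dots,|B_m|,\infty)$ is lexicographically least.

Suppose that $m=0$ or $B_m\ne\emptyset$, and let $B$ be the union of all
the $B_j$. The elements $f_j$ and the elements of $B$ occupy at most
$2m+2|B|\le4|B|$ vertices, while $I\setminus B$ has rank less than
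$r-|B|$. The hypothesis supplies an element $f_{m+1}$ that extends the
chain, contrary to our choice.

Hence $m\ge1$ and $f_m$ meets no element of $I$. By the maximality of
$q$, the set $I\cup\{f_m\}$ contains a circuit through $f_m$. By
condition~1 this circuit intersects $B_{<m}$. Let $j$ be least such that
it contains an element $g$ of $B_j$. Then
$I'=(I\setminus\{g\})\cup\{f_m\}$ is a packing of size $q$. The sets of
elements of $I'$ meeting $f_1,\dots,f_j$ are
$B_1,\dots,B_{j-1},B_j\setminus\{g\}$. For $i\le j$ the element $f_m$ is
in the span of $I\setminus B_{<i}$, so that span contains
$I'\setminus B_{<i}$. Thus $(I';f_1,\dots,f_j)$ is a chain with a smaller
sequence, which is again a contradiction.
\end{proof}

For each light $v\in S$ of degree at least two in $\Gamma[S]$, choose two
neighbors $a,b\in S$. By Lemma~\ref{l:light} these are heavy, the paths
$avb$ are disjoint, and the set $Z_0$ of all light points of $S$ and all
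chosen neighbors has at most three elements in each stick.

Take a maximal family of disjoint $25$-element subsets of
$S\setminus Z_0$, each contained in a stick, and call them \emph{cells}.
Let $H$ be the subgraph induced by their union, and let $Z$ be the rest
of $S$. A stick contains at most $24+3$ elements of $Z$, so $Z$ is thin.
Hence every heavy point has at least $(K-60)d$ neighbors in $H$. In
particular there are at least two cells.

All vertices of $H$ are heavy. By Corollary~\ref{c:robust}, $H$ is
connected and remains so after the deletion of any $\kappa$ or fewer
vertices. Thus, if $H-X$ is disconnected, each component has more than
$\kappa\ge50d$ neighbors in $X$. A vertex is adjacent to at most $2d$
components, because its neighborhood is a union of $2d$ cliques. So, for
every $X\subseteq V(H)$,
\begin{equation}\label{e:tough}
H-X\text{ has at most }\max(1,|X|/25)\text{ components.}
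\end{equation}

A \emph{strand} is one of the paths $avb$, or a single point of
$Z\setminus Z_0$. The cells and strands partition the vertices of degree
at least two in $\Gamma[S]$. Each strand has two \emph{ends}; a single
point counts as two different ends. Every end is at a heavy point of $Z$.
So each end has at least $(K-60)d$ neighbors in $H$, and each vertex of
$H$ is adjacent to at most $120d$ ends.

Let $H^*$ be the connected multigraph obtained from $H$ by contracting
each cell to a vertex and discarding loops.

\begin{lemma}\label{l:choice}
We can choose a red and a blue spanning tree of $H^*$, and a neighbor in
$H$ for each end of each strand, so that no vertex of $H$ is used twice.
Here a tree edge uses its two endpoints in $H$.
\end{lemma}

\begin{proof}
Take the direct sum of a red and a blue copy of the cycle matroid of
$H^*$ and, for each end, a uniform matroid of rank one on its neighbors
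in $H$. An edge occupies its two endpoints, and a neighbor occupies
itself. It suffices to check the hypothesis of Lemma~\ref{l:matroid}. Let
$T$, $t$ and $X\subseteq V(H)$ be as in that lemma. One of the red part,
the blue part, and the part belonging to the ends accounts for a rank
deficiency $u\ge t/3$. Then $|X|\le12u$.

Suppose that it is the red part; the blue part is treated in the same
way. The components formed by the red edges of $T$ divide the cells into
$u+1$ classes. We need an edge of $H$ between two classes that avoids
$X$. If there is none, then each class is contained in $X$ or contains a
component of $H-X$. By~\eqref{e:tough},
\[
u+1\le\frac{12u}{25}+\max\Bigl(1,\frac{12u}{25}\Bigr)<u+1,
\]
which is impossible.

Otherwise there are $u$ ends for which $T$ contains no neighbor. If all
their neighbors in $H$ were in $X$, then counting adjacencies would give
$(K-60)du\le120d|X|\le1440du$. This is false, so one of these ends has a
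neighbor outside $X$.
\end{proof}

\subsection*{Stage 5: Assembling the cycle}

Extend each strand by its two chosen neighbors, and regard the resulting
path as an edge, possibly a loop, between the cells containing them.
Together with the red tree these edges form a connected multigraph on the
cells.

We correct the parities with the second tree, as in Jaeger~\cite{Jae}.
Pair up the cells of odd degree, join each pair by its path in the blue
tree, and add those blue edges that lie on an odd number of these paths.
The multigraph is now connected with all degrees even, so it has an Euler
circuit.

By Lemma~\ref{l:choice}, the edges of this circuit represent vertex
disjoint paths of $\Gamma[S]$, each meeting $H$ only in its two
endpoints. Follow these paths in order. On each passage through a cell we
enter and leave at different vertices, and these are adjacent. On one
passage through each cell, also visit all its vertices that lie on none
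of the paths. The result is a cycle whose vertices are exactly those of
the cells and strands. This proves part (i), and completes the proof of
Proposition~\ref{p:main}. \qed

\section{Proofs of Theorems \ref{t:ham}--\ref{t:core}}

It remains to count vertices of small degree. We use the Stein--Chen
method in the following form~\cite[Theorem~1.B]{BHJ}. Let
$Y=\sum_\alpha I_\alpha$ be a finite sum of indicators. Suppose that, for
each $\alpha$, the variable $Y$ is coupled with a variable $Y_\alpha$
having the law of $Y-1$ given $I_\alpha=1$. Then the total variation
distance between $Y$ and a Poisson variable of mean $\E Y$ is at most
$\max_\alpha\E|Y-Y_\alpha|$.

By~\eqref{e:tail} with $\eta=1/2$, if $\frac14\log n\le\lambda<\infty$
then
\begin{equation}\label{e:few}
\Prb(|A\cap V_\lambda|\le k+2)\le e^{-d\lambda/5}
\qquad\text{whenever }|A|\ge(d-1)\Delta-10.
\end{equation}
Note also that a site has at most $d\lambda$ neighbors in $V_\lambda$ on
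average.

\begin{lemma}\label{l:poisson}
Let $0<\lambda_0\le\lambda<\infty$ with $\lambda\ge\lambda_*$, and let
$Y$ be the number of points of $V_{\lambda_0}$ with fewer than $k$
neighbors in $V_\lambda$. Then $\Prb(Y=0)=e^{-\E Y}+o(1)$.
\end{lemma}

\begin{proof}
Fix a site $x$. To condition on $x$ being counted, put $x$ into
$V_{\lambda_0}$ and $V_\lambda$. Then sample $J$ from the law of
$|N(x)\cap V_\lambda|$ conditioned to be less than $k$, coupled so that
$J\le|N(x)\cap V_\lambda|$. Keep a uniformly random $J$-element subset of
$N(x)\cap V_\lambda$, and delete the rest from both sets.

Suppose that the status of a site $y\ne x$ changes. Then $y$ is joined to
$x$ by a path of at most two edges whose vertices other than $x$ are in
the original set $V_\lambda$. Moreover, $y$ has fewer than $k$ neighbors
in $V_\lambda$ outside $N(x)\cup\{x\}$, and there are at least
$(d-1)\Delta-1$ sites available for such neighbors. By~\eqref{e:few},
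\[
\E|Y-Y_x|\le(1+d\lambda+d^2\lambda^2)e^{-d\lambda/5}=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:ham} and~\ref{t:conn}]
Take $\eps=1/5$. By Proposition~\ref{p:main}, it suffices to show that
whp every nonempty $G_\lambda$ with $\lambda\le\lambda_*$ has an isolated
vertex. Put $\lambda_0=1/(d\Lambda)$. The first site to arrive has a
neighbor in $V_{\lambda_0}$ with probability at most $d\lambda_0=o(1)$,
which deals with $\lambda\le\lambda_0$. The expected number of points of
$V_{\lambda_0}$ with no neighbor in $V_{\lambda_*}$ is
\begin{equation}\label{e:isolated}
n^d(1-e^{-\lambda_0/\Delta})e^{-d\lambda_*}
\ge\frac{e^{\Lambda/5}}{2d\Lambda}\to\infty .
\end{equation}
By Lemma~\ref{l:poisson} with $k=1$, whp there is such a point. It is
isolated throughout $[\lambda_0,\lambda_*]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:law}]
The case $p=1$ follows from Theorems~\ref{t:ham} and~\ref{t:conn}.
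Otherwise let $\lambda$ correspond to $p$, and keep $\eps$ and
$\lambda_0$ as above. If $\lambda\ge\lambda_*$, combine those theorems
with Lemma~\ref{l:poisson}, taking both times in the lemma equal to
$\lambda$. If $\lambda<\lambda_*$, then whp the graph is neither
Hamiltonian nor $k$-connected, so we need only check that
$\mu_1=n^dpe^{-d\lambda}\to\infty$. For $\lambda\le\lambda_0$ this
follows from $n^dp\to\infty$, and for $\lambda\ge\lambda_0$ it follows
from~\eqref{e:isolated}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:core}]
The first assertion is Proposition~\ref{p:main}(i). For the second, let
$\lambda=(1-\eps)\Lambda/(2d-1)$, so that
$\frac14\log n\le\lambda\le\Lambda/3$ and $\omega p\ge1$. We count
triangles in which two vertices have degree two.

Consider the triples $\alpha=(u,v,w)$ with $v=u+a\be_1$ and $w=u+b\be_1$,
where $1\le a<b\le\eps\omega$. Let $R=N(u)\cup N(v)$, and let $I_\alpha$
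indicate that $R\cap V_\lambda=\{u,v,w\}$. Since
$|R|\le(2d-1+2\eps)\Delta$, the sum $Y$ of these indicators satisfies
\[
\E Y\ge\tfrac13\eps^2n^d\omega^2p^3e^{-(2d-1+2\eps)\lambda}
\ge\tfrac13\eps^2e^{\eps\Lambda/3}\to\infty .
\]

To condition on $I_\alpha=1$, replace $V_\lambda$ by
$(V_\lambda\setminus R)\cup\{u,v,w\}$. Suppose that this changes the
indicator of another triple, whose first site is $y$. Then $y$ has degree
two in one of the two configurations, so each $y$ accounts for at most
two such triples. If $y\in\{u,v\}$, then it has degree two in the
original configuration, which has probability at most $e^{-d\lambda/5}$.

If $y\notin\{u,v\}$, then $y$ is reached from $\{u,v,w\}$ by a path of at
most three edges whose other vertices are in $V_\lambda$, and $y$ has at
most two neighbors in $V_\lambda\setminus R$. At most one axis-parallel
line through $y$ meets $\{u,v\}$. Hence at least $(d-1)\Delta-10$ sites
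of $N(y)$ lie outside $R$ and off the path. Using~\eqref{e:few} again, we
obtain
\[
\E|Y-Y_\alpha|=O\bigl((d\lambda)^3e^{-d\lambda/5}\bigr)=o(1).
\]

It follows that $Y\ge2$ whp. The $2$-core then contains two different
triangles, so it has at least four vertices. But if $I_\alpha=1$, the
only cycle through $u$ is the triangle $uvw$.
\end{proof}

\section{Closing remarks and open questions}

Our constant $\omega_0$ is very large, and the proof says nothing about
small ranges. Some restriction is needed. If $\omega=1$ and $n\ge4$ is
even, then $\Gamma$ is bipartite. Just before the last site arrives, the
network has minimum degree at least three and an odd number of vertices,
so it has no Hamilton cycle. We know of no obstruction other than parity.

\begin{question}
Does Theorem~\ref{t:ham} hold for every $\omega\ge2$? Does it hold for
the Hamming graph $K_3^d$ as $d\to\infty$?
\end{question}

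In Theorem~\ref{t:conn} the value of $k$ is fixed. The proof applies
unchanged when $k$ is at most a constant multiple of $d$, but the minimum
degree grows to $d\Delta$ by the end of the process.

\begin{question}
For sufficiently large $\omega$, is it true that whp the connectivity of
$G_\lambda$ equals its minimum degree for every $\lambda$ at which the
graph is nonempty?
\end{question}

\end{document}
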